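\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newenvironment{pf}{\par\noindent{\bf\em Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\ima}{\operatorname{im}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\def\gD{\mathcal D}\def\gJ{\mathcal J}\def\gK{\mathcal K}\def\gN{\mathcal N}
\def\gP{\mathcal P}\def\gR{\mathcal R}\def\gS{\mathcal S}\def\gU{\mathcal U}
\def\gV{\mathcal V}\def\gW{\mathcal W}\def\gX{\mathcal X}\def\gY{\mathcal Y}
\def\gZ{\mathcal Z}\def\hQ{\widehat{\mathcal Q}}
\def\hA{\widehat A}\def\hH{\widehat H}\def\hC{\widehat C}\def\hG{\widehat G}

\begin{document}

\title{\LARGE A short proof of the solvability conditions for disturbance decoupling by dynamic output feedback with self bounded and self hidden subspaces}
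\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Padula and Ntogramatzidis on disturbance decoupling by well-posed, internally stabilizing dynamic output feedback, with all feedthrough matrices arbitrary. The difficult part of the theorem is that solvability forces the sum of a self bounded subspace $\gV_m$ and a self hidden subspace $\gS_M$ to be internally stabilizable. We show that $\gS_M$ is unobservable in every decoupled closed loop, so that the sum inherits its stability directly from the loop. This removes the construction of an intermediate pair of subspaces, the adapted bases, and the appeal to earlier decoupling theorems. The only external tools are pole placement and the Hautus test. The invariance of the well-posedness condition is obtained along the way.
\end{abstract}

\section{Introduction}

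The geometric theory of disturbance decoupling goes back to Basile and Marro \cite{BM69} and to Wonham and Morse \cite{WM70}. When only a measured output is available, a solution is described by a conditioned invariant subspace nested in a controlled invariant one \cite{S80}. Closed-loop stability requires the first to be externally detectable and the second to be internally stabilizable \cite{WC81,IA81}.

The extremal subspaces with these stability properties are defined through eigenspaces. For strictly proper systems, Basile, Marro and Piazzi \cite{BMP87} showed that one may test instead the pair $(\gS_M,\gV_m+\gS_M)$, which is computed by finitely many linear operations. The corresponding statement for state feedback, involving $\gV_m$ alone, had been conjectured in \cite{BM82} and proved by Schumacher \cite{S83}. The same subspaces govern the fixed poles of the problem \cite{DM01}.

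Feedthrough terms add the requirement that the loop be well posed. Stoorvogel and van der Woude \cite{SW91} treated this case with stabilizability and detectability subspaces, and Ntogramatzidis \cite{N08} extended the state feedback result on $\gV_m$. Padula and Ntogramatzidis \cite[Thms.~4 and~5]{PN18} then extended the criterion of \cite{BMP87}, and showed that well-posedness can be tested as if no stability were required. Their sequel \cite{PN19} builds on these results to study the fixed poles.

The proof in \cite{PN18}, which follows the plan of the strictly proper case \cite[Ch.~5]{BM92}, spends most of its effort on necessity. It takes a stabilizing pair from \cite{SW91}, imports the stabilizability of $\gV_m$ and the dual property of $\gS_M$ from \cite{N08}, and moves the pair into two dual lattices by sums and intersections. Two changes of basis then isolate a block common to the controller and observer matrices, and show that each of its eigenvalues is stable on one side or the other.

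In this paper these steps are replaced by one observation. A plant trajectory with zero control and zero measurement is a closed-loop trajectory for every compensator, since the compensator stays at rest. As a consequence, $\gS_M$ lies in the unobservable subspace of every decoupled loop (Lemma~\ref{lem:loop}(c)). Up to freely assignable modes, the dynamics on $\gV_m+\gS_M$ is then a subquotient of the closed-loop dynamics, and so it is stable. We are not aware of an earlier proof along these lines.

The remaining ingredients are known, and we reprove them in the form needed. Projecting and intersecting a closed-loop invariant subspace, and the observer-based compensator, come from \cite{S80,WC81,SW91}; our compensator is the one used in \cite{PN18}. Adding the largest reachability subspace to a stabilizable subspace, and then restricting to a self bounded one, is the classical device for $\gV_m$, see \cite{S83,BM92}. The proof of Theorem~\ref{thm:K} condenses the computation in \cite[Thm.~4]{PN18}.

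{\bf Notation.} We write $\ima A$, $\ker A$ and $\sigma(A)$ for image, kernel and spectrum, and $\uplus$ for union with multiplicities. The symbols $A\,|\,\gJ$ and $A\,|\,\gJ_2/\gJ_1$ denote restricted and induced maps. The smallest $A$-invariant subspace containing $\gJ$ is $\langle A\,|\,\gJ\rangle$, and the largest one contained in $\gJ$ is $\langle\gJ\,|\,A\rangle$.

\section{Problem Statements}

Let $\gD$ be the derivative in continuous time or the forward shift in discrete time. A linear map is {\em stable} if its spectrum lies in the open left half-plane or in the open unit disc, respectively. The plant and the compensator are
\[
\Sigma:\ \left\{\begin{aligned}
\gD x&=Ax+Bu+Hw\\ y&=Cx+D_yu+G_yw\\ z&=Ex+D_zu+G_zw,
\end{aligned}\right.
\qquad\quad
\Sigma_C:\ \left\{\begin{aligned}
\gD p&=A_cp+B_cy\\ u&=C_cp+D_cy,
\end{aligned}\right.
\]
where $x,u,w,y,z,p$ take values in finite-dimensional real spaces $\gX,\gU,\gW,\gY,\gZ,\gP$. For a matrix $K:\gY\to\gU$ we set
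\begin{equation}\label{MK}
M_K=\mat{A_K&H_K\\E_K&G_K}=\mat{A&H\\E&G_z}+\mat{B\\D_z}K\mat{C&G_y}.
\end{equation}

The interconnection is {\em well posed} if $I-D_yD_c$, or equivalently $I-D_cD_y$, is non-singular. In terms of $\eta=Cx+G_yw$, the loop equations then read $u=K\eta+C_0p$ and $\gD p=B_0\eta+A_0p$, where
\begin{equation}\label{gain}
\begin{aligned}
K&=(I-D_cD_y)^{-1}D_c, &\qquad C_0&=(I-D_cD_y)^{-1}C_c,\\
B_0&=B_c(I-D_yD_c)^{-1}, & A_0&=A_c+B_cD_yC_0.
\end{aligned}
\end{equation}
For this $K$, the matrix $I+KD_y=(I-D_cD_y)^{-1}$ is non-singular. The closed loop, with state $\smat{x\\p}$, input $w$ and output $z$, has matrices
\begin{equation}\label{cl}
\hA=\mat{A_K&BC_0\\B_0C&A_0},\quad
\hH=\mat{H_K\\B_0G_y},\quad
\hC=\mat{E_K&D_zC_0},\quad \hG=G_K.
\end{equation}

\begin{problem}[Decoupling]\label{pro1}
Find $\Sigma_C$ for which the loop is well posed and $\hC(\lambda I-\hA)^{-1}\hH+\hG$ vanishes identically.
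\end{problem}

\begin{problem}[Decoupling with stability]\label{pro2}
Find a solution of Problem~\ref{pro1} for which $\hA$ is stable.
\end{problem}

The {\em dual} plant and compensator are obtained by transposing
\[
\mat{A&B&H\\C&D_y&G_y\\E&D_z&G_z}\qquad\text{and}\qquad\mat{A_c&B_c\\C_c&D_c}.
\]
By (\ref{gain}) and (\ref{cl}), their closed loop is $(\hA^\top,\hC^\top,\hH^\top,\hG^\top)$. Hence each problem is solvable for $\Sigma$ exactly when it is solvable for the dual plant.

\section{Geometric background}

Let $\Theta=(A,B,C,D)$ be any quadruple, with dual $\Theta^\top=(A^\top,C^\top,B^\top,D^\top)$. A subspace $\gV$ is {\em output nulling} if for each $x\in\gV$ there is $u$ with $Ax+Bu\in\gV$ and $Cx+Du=0$. Choosing $u$ on a basis of $\gV$ gives a {\em friend} of $\gV$, that is, a matrix $F$ with
\[
(A+BF)\gV\subseteq\gV\subseteq\ker(C+DF).
\]
A subspace $\gS$ is {\em input containing} if $x\in\gS$ and $Cx+Du=0$ imply $Ax+Bu\in\gS$. Equivalently, $\gS^\perp$ is output nulling for $\Theta^\top$. The transposes of the friends of $\gS^\perp$ are the {\em friends} $G$ of $\gS$, characterized by
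\[
(A+GC)\gS+\ima(B+GD)\subseteq\gS.
\]
Output nulling subspaces are closed under sums, and input containing subspaces under intersections. We denote the largest of the former by $\gV^\star_\Theta$ and the smallest of the latter by $\gS^\star_\Theta$, and we put $\gR^\star_\Theta=\gV^\star_\Theta\cap\gS^\star_\Theta$.

An output nulling $\gV$ is {\em self bounded} if $\gV\supseteq\gR^\star_\Theta$, and {\em internally stabilizable} if $A+BF\,|\,\gV$ is stable for some friend $F$. An input containing $\gS$ is {\em self hidden} if $\gS\subseteq\gV^\star_\Theta+\gS^\star_\Theta$, and {\em externally detectable} if $A+GC\,|\,\gX/\gS$ is stable for some friend $G$. These two properties say that $\gS^\perp$ is self bounded, respectively internally stabilizable, for $\Theta^\top$.

We need three textbook facts \cite{BM92,TSH01}; the identity in (b) goes back to Morse \cite{M73}. Their proofs are recalled in the Appendix.

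\begin{lemma}\label{lem:basic}
Let $F$ be a friend of $\gV^\star_\Theta$.
\begin{itemize}
\item[(a)] If $x\in\gV^\star_\Theta$, $Ax+Bu\in\gV^\star_\Theta$ and $Cx+Du=0$, then
\[
Ax+Bu-(A+BF)x\in\gV^\star_\Theta\cap B\ker D\subseteq\gR^\star_\Theta.
\]
In particular, $F$ is a friend of every self bounded subspace.
\item[(b)] $\gR^\star_\Theta=\langle A+BF\,|\,\gV^\star_\Theta\cap B\ker D\rangle$. Moreover, $F$ can be chosen so that $A+BF\,|\,\gR^\star_\Theta$ is stable.
\item[(c)] If $(A,B)$ is stabilizable, every internally stabilizable output nulling subspace has a friend $F'$ with $A+BF'$ stable.
\end{itemize}
\end{lemma}

\section{Dual lattice structures}

The plant gives rise to four quadruples, whose subspaces we abbreviate as follows:
\begin{align*}
\Sigma_1&=(A,B,E,D_z), & \gV^\star&=\gV^\star_{\Sigma_1}, & \gR^\star&=\gR^\star_{\Sigma_1},\\
\Sigma_2&=(A,H,C,G_y), & \gS^\star&=\gS^\star_{\Sigma_2},\\
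\Sigma_3&=(A,[\,B\ \ H\,],E,[\,D_z\ \ G_z\,]), & \tilde\gV&=\gV^\star_{\Sigma_3}, & \tilde\gS&=\gS^\star_{\Sigma_3},\\
\Sigma_4&=\bigl(A,H,\smat{C\\E},\smat{G_y\\G_z}\bigr), & \bar\gV&=\gV^\star_{\Sigma_4}, & \bar\gS&=\gS^\star_{\Sigma_4}.
\end{align*}
Unless a quadruple is named, ``output nulling'' and ``self bounded'' refer to $\Sigma_1$, while ``input containing'' and ``self hidden'' refer to $\Sigma_2$. As in \cite{BM92,PN18}, let
\[
\gV_m=\tilde\gV\cap\tilde\gS,\qquad \gS_M=\bar\gV+\bar\gS.
\]
Since $\gV^\star$ is output nulling for $\Sigma_3$, and both $\gS^\star$ and $\tilde\gS$ are input containing for $\Sigma_4$,
\begin{equation}\label{incl}
\gV^\star\subseteq\tilde\gV,\qquad \bar\gS\subseteq\gS^\star\cap\tilde\gS.
\end{equation}
By the definition of $\bar\gV$, for each $x\in\bar\gV$ there is $w\in\gW$ such that
\begin{equation}\label{silent}
Ax+Hw\in\bar\gV,\qquad Cx+G_yw=0,\qquad Ex+G_zw=0.
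\end{equation}

For subspaces $\gS,\gV$ of $\gX$, define
\[
\gK(\gS,\gV)=\{K:\ M_K(\gS\oplus\gW)\subseteq\gV\oplus0_\gZ\},\qquad \gK^\star=\gK(\gS^\star,\gV^\star).
\]
Thus $K\in\gK(\gS,\gV)$ means that $A_K\gS+\ima H_K\subseteq\gV$, $E_K\gS=0$ and $G_K=0$. The set $\gK(\gS,\gV)$ is monotone: it can only grow when $\gS$ shrinks or $\gV$ grows. For the dual plant, the roles of $\gV^\star$, $\gS^\star$ and $\gV_m$ are played by $(\gS^\star)^\perp$, $(\gV^\star)^\perp$ and $\gS_M^\perp$, and $\gK^\star$ is replaced by the set of its transposes.

\begin{lemma}\label{lem:Vm}
Let $K\in\gK^\star$ and let $F$ be a friend of $\gV^\star$. Then
\begin{equation}\label{Vm}
\gV_m=\gR^\star+\langle A+BF\,|\,\ima H_K\rangle.
\end{equation}
Moreover, $\gV_m$ is self bounded and $\gS_M$ is self hidden.
\end{lemma}

\begin{pf}
Since $G_K=0$, the change of input $v=u-KG_yw$ gives
\begin{equation}\label{input}
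Bu+Hw=Bv+H_Kw,\qquad D_zu+G_zw=D_zv.
\end{equation}
As $\ima H_K\subseteq\gV^\star\subseteq\tilde\gV$, it follows that $\tilde\gV$ is output nulling for $\Sigma_1$. Hence $\tilde\gV=\gV^\star$, and $\smat{F\\0}$ is a friend of $\tilde\gV$ for $\Sigma_3$. Again by (\ref{input}),
\[
\tilde\gV\cap[\,B\ \ H\,]\ker[\,D_z\ \ G_z\,]=\gV^\star\cap(B\ker D_z+\ima H_K)=(\gV^\star\cap B\ker D_z)+\ima H_K.
\]
Lemma~\ref{lem:basic}(b), applied to $\Sigma_3$ and to $\Sigma_1$, now gives (\ref{Vm}). So $\gV_m$ is an $(A+BF)$-invariant subspace between $\gR^\star$ and $\gV^\star$, and is therefore self bounded. The assertion on $\gS_M$ is the same statement for the dual plant.
\end{pf}

The next result says that the two pairs of subspaces admit the same gains $K$, and hence lead to the same well-posedness test.

\begin{theorem}\label{thm:K}
If $\gK^\star\neq\emptyset$, then $\gK^\star=\gK(\gS_M,\gV_m+\gS_M)$, and $\gV_m+\gS_M$ is self bounded.
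\end{theorem}

\begin{pf}
Let $K\in\gK^\star$. The space $\gS_M\oplus\gW$ is spanned by vectors $\smat{x\\w}$ of two kinds.
\begin{itemize}
\item Let $x\in\bar\gS$ and let $w$ be arbitrary. Put $u=K(Cx+G_yw)$ and $x'=Ax+Bu+Hw$. By (\ref{incl}), $x\in\gS^\star$, so $x'\in\gV^\star\subseteq\tilde\gV$ and $Ex+D_zu+G_zw=0$. Since also $x\in\tilde\gS$, we get $x'\in\tilde\gS$. Thus $M_K\smat{x\\w}=\smat{x'\\0}\in\gV_m\oplus0_\gZ$.
\item Let $x\in\bar\gV$ and let $w$ satisfy (\ref{silent}). Then $M_K\smat{x\\w}=\smat{Ax+Hw\\0}\in\bar\gV\oplus0_\gZ$.
\end{itemize}
Hence $K\in\gK(\gS_M,\gV_m+\gS_M)$. Using $u=KCx$ for $x\in\gS_M$, and Lemma~\ref{lem:Vm} for $x\in\gV_m$, we see that $\gV_m+\gS_M$ is output nulling. It contains $\gR^\star$, so it is self bounded. Finally, $\gV_m+\gS_M\subseteq\gV^\star$ by maximality, and $\gS^\star\subseteq\gS_M$ because $\gS_M$ is input containing. Monotonicity gives $\gK(\gS_M,\gV_m+\gS_M)\subseteq\gK^\star$.
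\end{pf}

\section{Problem solution}

We first pass from subspaces to a compensator, by the classical construction.

\begin{lemma}\label{lem:comp}
Let $\gV$ be output nulling with friend $F$, and let $\gS\subseteq\gV$ be input containing with friend $G$. If $K\in\gK(\gS,\gV)$ and $I+KD_y$ is non-singular, then Problem~\ref{pro1} has a solution with $\sigma(\hA)=\sigma(A+BF)\uplus\sigma(A+GC)$.
\end{lemma}

\begin{pf}
Take $\gP=\gX$ and
\[
\gD p=Ap+Bu-G(y-D_yu-Cp),\qquad u=Fp+K(y-D_yu-Cp).
\]
Solving the second equation for $u$ gives a compensator with $D_c=(I+KD_y)^{-1}K$. The loop is well posed because $I-D_cD_y=(I+KD_y)^{-1}$. With $e=x-p$ we have $y-D_yu-Cp=Ce+G_yw$, so
\begin{align*}
\gD x&=(A+BF)(x-e)+A_Ke+H_Kw,\\
\gD e&=(A+GC)e+(H+GG_y)w,\\
z&=(E+D_zF)(x-e)+E_Ke+G_Kw.
\end{align*}
This system is block triangular, with the stated spectrum. If $x\in\gV$ and $e\in\gS$, then $x-e\in\gV$, and for every $w$ the three right-hand sides lie in $\gV$, $\gS$ and $0_\gZ$, respectively. A trajectory starting at the origin therefore stays in $\gV\oplus\gS$ and has $z=0$.
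\end{pf}

For the converse passage, let $\pi:\gX\oplus\gP\to\gX$ be the projection, and let $\hQ=\langle\ker\hC\,|\,\hA\rangle$ be the unobservable subspace of the loop. Part (c) below is the key step, and it is the reason for working with the {\em largest} invariant subspace in $\ker\hC$.

\begin{lemma}\label{lem:loop}
Let $\Sigma_C$ solve Problem~\ref{pro1}, let $K$ be given by (\ref{gain}), and let $F$ be a friend of $\gV^\star$. Then $\ima\hH\subseteq\hQ$, and
\begin{itemize}
\item[(a)] $\pi\hQ\subseteq\gV^\star$, and $\pi\hA\xi-(A+BF)\pi\xi\in\gR^\star$ for all $\xi\in\hQ$;
\item[(b)] $K\in\gK^\star$;
\item[(c)] $\gS_M\oplus0_\gP\subseteq\hQ$.
\end{itemize}
\end{lemma}

\begin{pf}
A zero transfer function means that $G_K=0$ and $\hC\hA^k\hH=0$ for all $k\ge0$. The latter says that $\ima\hH\subseteq\hQ$.

(a) For $\xi=\smat{x\\p}\in\hQ$ put $u=KCx+C_0p$. Then $Ax+Bu=\pi\hA\xi\in\pi\hQ$ and $Ex+D_zu=\hC\xi=0$. So $\pi\hQ$ is output nulling, hence contained in $\gV^\star$, and Lemma~\ref{lem:basic}(a) applies.

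(b) Let $\gS=\{x:\smat{x\\0}\in\hQ\}$. For $x\in\gS$ and any $w$ we have $\hA\smat{x\\0}+\hH w\in\hQ$ and $\hC\smat{x\\0}=0$. By (\ref{cl}), this gives $K\in\gK(\gS,\pi\hQ)$. Furthermore, (\ref{cl}) and $G_K=0$ show that, for all $x\in\gX$ and $w\in\gW$,
\begin{equation}\label{rest}
Cx+G_yw=0\quad\Longrightarrow\quad
\hA\mat{x\\0}+\hH w=\mat{Ax+Hw\\0},\quad \hC\mat{x\\0}=Ex+G_zw.
\end{equation}
Thus $\gS$ is input containing, so $\gS^\star\subseteq\gS$. By (a) and monotonicity, $K\in\gK^\star$.

(c) Let $x\in\bar\gV$ and take $w$ as in (\ref{silent}). By (\ref{rest}),
\[
\hA\mat{x\\0}\in(\bar\gV\oplus0_\gP)+\ima\hH,\qquad \hC\mat{x\\0}=0.
\]
Hence $(\bar\gV\oplus0_\gP)+\hQ$ is $\hA$-invariant and contained in $\ker\hC$. The maximality of $\hQ$ gives $\bar\gV\subseteq\gS$. Since also $\bar\gS\subseteq\gS^\star\subseteq\gS$, we obtain $\gS_M\subseteq\gS$.
\end{pf}

By (b), the hypothesis of Theorem~\ref{thm:K} holds whenever Problem~\ref{pro1} is solvable. Theorem~\ref{thm:K} therefore contains \cite[Thm.~4]{PN18}.

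\section{Solution of Problem~\ref{pro2}}

If $\hA$ is stable, the Hautus test and (\ref{cl}) show that $(A,B)$ is stabilizable and $(C,A)$ is detectable. As in \cite{PN18}, we take these necessary conditions as hypotheses. We can now prove \cite[Thm.~5]{PN18}.\footnote{In Theorems 4 and 5 of the arXiv text of \cite{PN18}, the lower left block of $M_K$ is printed as $E+D_zKG_y$. This is a misprint for $E+D_zKC$, the block that appears in Theorem 2 there.}

\begin{theorem}\label{thm:main}
Let $(A,B)$ be stabilizable and $(C,A)$ detectable. Problem~\ref{pro2} has a solution if and only if the following conditions hold:
\begin{itemize}
\item[\bf(A)] $\ima\smat{H\\G_z}\subseteq(\gV^\star\oplus0_\gZ)+\ima\smat{B\\D_z}$;
\item[\bf(B)] $\ker[\,E\ \ G_z\,]\supseteq(\gS^\star\oplus\gW)\cap\ker[\,C\ \ G_y\,]$;
\item[\bf(C)] $\gS^\star\subseteq\gV^\star$;
\item[\bf(D)] $\gV_m+\gS_M$ is output nulling and internally stabilizable for $(A,B,E,D_z)$;
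\item[\bf(E)] $\gS_M$ is input containing and externally detectable for $(A,H,C,G_y)$;
\item[\bf(F)] there is $K$ with $I+KD_y$ non-singular and $M_K(\gS^\star\oplus\gW)\subseteq\gV^\star\oplus0_\gZ$.
\end{itemize}
\end{theorem}

\begin{pf}
{\bf (If).} By Theorem~\ref{thm:K}, the matrix $K$ in {\bf(F)} belongs to $\gK(\gS_M,\gV_m+\gS_M)$. By {\bf(D)}, {\bf(E)}, Lemma~\ref{lem:basic}(c) and its dual, there are friends $F$ of $\gV_m+\gS_M$ and $G$ of $\gS_M$ with $A+BF$ and $A+GC$ stable. Lemma~\ref{lem:comp} gives a solution of Problem~\ref{pro2}.

{\bf (Only if).} Let $\Sigma_C$ solve Problem~\ref{pro2}. By Lemma~\ref{lem:loop}(b), the matrix $K$ in (\ref{gain}) satisfies {\bf(F)}. This already implies {\bf(A)}--{\bf(C)}. Indeed, {\bf(A)} follows from (\ref{input}) with $u=0$. For {\bf(B)}, if $x\in\gS^\star$ and $Cx+G_yw=0$, then $Ex+G_zw=E_Kx+G_Kw=0$. For {\bf(C)}, the input $u=KCx$ for $x\in\gS^\star$ shows that $\gS^\star+\gV^\star$ is output nulling, and hence equal to $\gV^\star$.

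By Lemma~\ref{lem:basic}(b), choose a friend $F$ of $\gV^\star$ with $A+BF\,|\,\gR^\star$ stable, and set
\[
\gN=\pi\hQ+\gR^\star.
\]
By Lemma~\ref{lem:loop}(a), $\gN$ is $(A+BF)$-invariant, and the surjection
\[
\hQ\longrightarrow\gN/\gR^\star,\qquad \xi\longmapsto\pi\xi+\gR^\star,
\]
intertwines $\hA\,|\,\hQ$ with $A+BF\,|\,\gN/\gR^\star$. The first map is stable, so the second is too. Hence $A+BF\,|\,\gN$ is stable.

The invariant subspace $\gN$ contains $\gR^\star$ and $\ima H_K=\pi(\ima\hH)$, so it contains $\gV_m$ by (\ref{Vm}). It contains $\gS_M$ by Lemma~\ref{lem:loop}(c). The subspaces $\gV_m$ and $\gV_m+\gS_M$ are self bounded by Lemma~\ref{lem:Vm} and Theorem~\ref{thm:K}, so $F$ is a friend of both by Lemma~\ref{lem:basic}(a). As they lie in $\gN$, both are internally stabilizable. For $\gV_m+\gS_M$ this is {\bf(D)}. The conclusion for $\gV_m$, applied to the dual plant and compensator, is {\bf(E)}.
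\end{pf}

\begin{remark}
Let $\gV^\star_g$ be the largest internally stabilizable output nulling subspace, and $\gS^\star_g$ the smallest externally detectable input containing subspace. If Problem~\ref{pro2} is solvable, {\bf(D)} and {\bf(E)} give
\[
\gS^\star\subseteq\gS^\star_g\subseteq\gS_M\subseteq\gV_m+\gS_M\subseteq\gV^\star_g\subseteq\gV^\star.
\]
By Theorem~\ref{thm:K} and monotonicity, $\gK(\gS^\star_g,\gV^\star_g)=\gK^\star$. The well-posedness test is thus the same for all three pairs, as stated in \cite{PN18}. Together with Lemmas~\ref{lem:basic}(c) and~\ref{lem:comp}, this also recovers the criterion of \cite{SW91}: under the hypotheses of Theorem~\ref{thm:main}, Problem~\ref{pro2} is solvable exactly when $\gS^\star_g\subseteq\gV^\star_g$ and some $K\in\gK(\gS^\star_g,\gV^\star_g)$ makes $I+KD_y$ non-singular.
\end{remark}

\section*{Concluding remarks}

The necessity of the conditions of \cite{PN18} can be read off the unobservable subspace of the closed loop. This subspace contains $\gS_M\oplus0_\gP$, and its projection contains $\gV_m$ modulo $\gR^\star$. The feedthrough $D_y$ enters only through the passage between $D_c$ and $K$, which explains why well-posedness is separate from stability. Setting the feedthrough matrices to zero gives a proof of the strictly proper criterion of \cite{BMP87}.

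\section*{Appendix: proof of Lemma~\ref{lem:basic}}

(a) The difference lies in $\gV^\star_\Theta$ and equals $B(u-Fx)$, where $D(u-Fx)=0$. The inclusion $B\ker D\subseteq\gS^\star_\Theta$ is the input containing property at $x=0$. If $\gV$ is self bounded and $x\in\gV$, choose $u$ with $Ax+Bu\in\gV$ and $Cx+Du=0$. Then $(A+BF)x\in\gV+\gR^\star_\Theta=\gV$.

(b) Let $\gJ=\langle A+BF\,|\,\gV^\star_\Theta\cap B\ker D\rangle$. Since $C+DF$ vanishes on $\gV^\star_\Theta$ and $\gS^\star_\Theta$ is input containing, $\gR^\star_\Theta$ is $(A+BF)$-invariant. So $\gJ\subseteq\gR^\star_\Theta$. Conversely, $\gS^\star_\Theta$ is the union of the increasing sequence
\[
\gS_0=0,\qquad \gS_{j+1}=\{Ax+Bu:\ x\in\gS_j,\ Cx+Du=0\}.
\]
We show by induction that $\gV^\star_\Theta\cap\gS_j\subseteq\gJ$. Let $Ax+Bu\in\gV^\star_\Theta$ with $x\in\gS_j$ and $Cx+Du=0$. Then $\gV^\star_\Theta+\operatorname{span}\{x\}$ is output nulling, so $x\in\gV^\star_\Theta$. The inductive hypothesis gives $x\in\gJ$, and (a) gives $Ax+Bu\in\gJ$.

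Now let $\ima L=\{u\in\ker D: Bu\in\gV^\star_\Theta\}$. Every matrix $F+LN$ is a friend of $\gV^\star_\Theta$, and $\gR^\star_\Theta$ is the reachable subspace of $(A+BF,BL)$. Pole placement provides $N$ for which $A+B(F+LN)$ is stable on $\gR^\star_\Theta$.

(c) Let $F_0$ be a friend of $\gV$ with $A+BF_0\,|\,\gV$ stable. By the Hautus test, the pair induced by $(A+BF_0,B)$ on $\gX/\gV$ is stabilizable. Compose a stabilizing feedback for this pair with the quotient map, and add it to $F_0$. The result $F'$ agrees with $F_0$ on $\gV$, and $A+BF'$ is stable on both $\gV$ and $\gX/\gV$. \hfill$\blacksquare$

\end{document}
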